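\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem*{prob}{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}
\title{Totally normally split manifolds and sums of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stably complex manifold is TTS (TNS) if its stable tangent (normal) bundle is a sum of complex line bundles. We prove that a TTS-manifold $M$ is TNS iff $-p_1(M)$ is a sum of squares of rational cohomology classes of degree two. For quasitoric manifolds this reduces Solomadin's criterion, which involves forms of all even degrees, to its quadratic part. Equivalently, $M$ is TNS iff its volume polynomial is harmonic for some Euclidean metric. The quadratic forms must be taken with real coefficients: we give a counterexample to the integral version of the criterion. We then settle Solomadin's conjectures. The moment polytope of a toric TNS-manifold is flag in every dimension. In every complex dimension $n\geq3$ the converse fails, and the TNS-property is not determined by the combinatorial type of the polytope. Every non-zero psd-form of degree at least two has a non-zero psd quadratic derivative.
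\end{abstract}

\section{Introduction}

We call a complex vector bundle \emph{split} if it is stably isomorphic to a Whitney sum of complex line bundles. A closed connected stably complex manifold is \emph{totally tangentially split} (TTS) if its stable tangent bundle is split, and \emph{totally normally split} (TNS) if its stable normal bundle is split. These classes come from the search for special representatives of complex cobordism classes, see Ochanine and Schwartz \cite{OS}, Ray \cite{Ray} and Solomadin \cite{So19}. Quasitoric manifolds and nonsingular complete toric varieties are always TTS, but they need not be TNS, as $\C P^2$ shows. So one asks which TTS-manifolds are TNS.

By a theorem of Lannes (see \cite{OS}), a simply connected stably complex $4$-manifold is TNS if its intersection form is indefinite, and is not TNS if this form is definite. Solomadin \cite{So} gave a criterion for quasitoric manifolds of any dimension, using the following forms.

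\begin{definition}
For $a\in H^{2(n-k)}(M^{2n};\R)$ let $Q_a(x):=\la ax^k,[M^{2n}]\ra$, where $x\in H^2(M^{2n};\R)$. The $k$-form $Q_a$ is \emph{admissible} if it takes both positive and negative values.
\end{definition}

The criterion \cite[Theorem 1.3]{So} asserts that a quasitoric manifold $M^{2n}$ is TNS iff $Q_a$ is admissible for all $0<k\leq n/2$ and all non-zero $a\in H^{2(n-2k)}(M^{2n};\Z)$. The variant with real classes $a$ is noted in \cite[Remark 2.35]{So}. We know of no later refinement.

Our main result needs no torus action and involves only degrees $2$ and $4$ of the cohomology ring.

\begin{thm}\label{thm:main}
A TTS-manifold $M$ is a TNS-manifold iff the class $-p_1(M)\in H^4(M;\Q)$ is a sum of squares of elements of $H^2(M;\Q)$.
\end{thm}

For a quasitoric manifold over a polytope with facets $F_1,\dots,F_m$, let $\lambda_1,\dots,\lambda_m\in\Z^n$ be the characteristic vectors, and let $\K$ be the simplicial complex of the sets $I$ with $\bigcap_{i\in I}F_i\neq\varnothing$. For a toric variety, the $\lambda_i$ are the primitive generators of the rays of the fan, and $\K$ consists of the sets spanning its cones.

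\begin{thm}\label{thm:crit}
Let $M^{2n}$, $n\geq2$, be a quasitoric manifold or a nonsingular complete toric variety. The following conditions are equivalent:

$(i)$ $M$ is a TNS-manifold;

$(ii)$ every complex vector bundle over $M$ is split;

$(iii)$ the quadratic form $Q_a$ is admissible for every non-zero $a\in H^{2n-4}(M;\R)$;

$(iv)$ $H^2(M;\R)$ has a basis $y_1,\dots,y_{m-n}$ with $y_1^2+\dots+y_{m-n}^2=0$;

$(v)$ the volume polynomial $V(x)=\la x^n,[M]\ra/n!$ is harmonic for some Euclidean metric on $H^2(M;\R)$;

$(vi)$ there are linearly independent vectors $\mu_1,\dots,\mu_m\in\R^m$ whose scalar products satisfy $(\mu_i,\mu_j)=(\lambda_i,\lambda_j)$ whenever $\{i,j\}\in\K$, the case $i=j$ included.
\end{thm}

For quasitoric manifolds the equivalence of $(i)$ and $(ii)$ is \cite[Theorem 2.10]{So}. Every form $Q_a$ is a derivative of $V$, and a non-zero harmonic form of positive degree changes sign. Hence Theorem \ref{thm:crit} contains the real variant of Solomadin's criterion and shows that all its conditions of degree greater than $2$ are redundant. Condition $(vi)$ is a single positive definite matrix completion problem, read off directly from the characteristic matrix.

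The real coefficients in $(iii)$ cannot be replaced by integers, even if the forms of higher degree are put back. Thus the statement of \cite[Theorem 1.3]{So} has to be read over $\R$.

\begin{thm}\label{thm:irr}
For every $n\geq3$ there is a quasitoric manifold $M^{2n}$ which is not TNS, although $Q_a$ is admissible for all $0<k\leq n/2$ and all non-zero $a\in H^{2(n-2k)}(M^{2n};\Z)$.
\end{thm}

It is shown in \cite[Theorem 5.12]{So} that the moment polytope of a nonsingular projective toric TNS-variety of complex dimension $n\geq 3$ has no minimal missing face on $n$ vertices. In particular it is flag if $n=3$. (Flag means that all minimal missing faces of $\K$ have two vertices.) Solomadin conjectured that the TNS-property of a nonsingular projective toric variety depends only on the combinatorial type of the polytope, and moreover that it is equivalent to the flag property \cite[Conjectures 6.1, 6.2]{So}. This is true for surfaces \cite[Proposition 3.1]{So}. We decide all the remaining cases.

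\begin{thm}\label{thm:toric}
a) If a nonsingular complete toric variety of any dimension is a TNS-manifold, then $\K$ is flag.

b) For every $n\geq3$ there are two nonsingular projective toric varieties of complex dimension $n$, with combinatorially equivalent flag moment polytopes, exactly one of which is a TNS-manifold.
\end{thm}

Theorems \ref{thm:main} and \ref{thm:crit} are proved in Section \ref{sec:crit}, Theorem \ref{thm:irr} in Section \ref{sec:irr}, and Theorem \ref{thm:toric} in Section \ref{sec:toric}. In Section \ref{sec:concl} we answer the two questions on real forms posed at the end of \cite{So}.

\section{A quadratic TNS-criterion}\label{sec:crit}

Subsection \ref{ssec:basic} collects standard facts. In Subsection \ref{ssec:inv} we turn a vanishing sum of squares into a stably trivial sum of line bundles. The convex geometry needed for Subsection \ref{ssec:main} is in Subsection \ref{ssec:forms}.

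\subsection{$K$-theory and the cohomology ring}\label{ssec:basic}

In this Section $X$ is a finite connected CW-complex. Let $\Sigma(X)\subseteq H^4(X;\Q)$ be the set of finite sums of squares of elements of $H^2(X;\Q)$. It is closed under multiplication by positive rational numbers, since $(p/q)y^2=pq\,(y/q)^2$. The rational class $p_1=2\ch_2$ is additive and stable, and it equals $c_1^2$ for a line bundle.

\begin{thm}[\cite{AH}]\label{thm:ch}
The kernel of $\ch\colon K^0(X)\to H^*(X;\Q)$ is the torsion subgroup.
\end{thm}

Let $M^{2n}$ be as in Theorem \ref{thm:crit}, and let $\Lambda$ be the $(n\times m)$-matrix with columns $\lambda_1,\dots,\lambda_m$.

\begin{thm}[\cite{DJ,BP,CLS}]\label{thm:coh}
The stable tangent bundle of $M$ is a sum of line bundles $\theta_1,\dots,\theta_m$. The ring $H^*(M;\Z)$ is torsion-free and is generated by the classes $x_i=c_1(\theta_i)$. Its defining relations are $\sum_i\lambda_ix_i=0$ and $\prod_{i\in I}x_i=0$ for $I\notin\K$.
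\end{thm}

We use two consequences. First, the Atiyah--Hirzebruch spectral sequence of $M$ collapses, and the products of the elements $[\theta_i]-1$ represent the monomials in the $x_i$. So the group $K^0(M)$ is generated by line bundles. Second, by polarisation the $k$-th powers of classes of degree $2$ span $H^{2k}(M;\R)$. So Poincar\'e duality gives $Q_a\neq0$ for $a\neq0$.

\subsection{Split stable inverses}\label{ssec:inv}

The next Lemma is a rational quadrature formula for the Gaussian measure. The idea is that of Hausdorff's proof \cite{Ha} of Hilbert's identities in Waring's problem.

\begin{lm}\label{lm:gauss}
For every $n\geq1$ there are a positive integer $q$ and a Laurent polynomial $f(z)=\sum_jf_jz^j$ with non-negative integer coefficients such that $f_0,f_1>0$ and
\[
f(e^x)\equiv f(1)\,e^{q^2x^2/2}\pmod{x^{n+1}}.
\]
\end{lm}
\begin{proof}
Put $\gamma(s)=(1,s,\dots,s^n)\in\R^{n+1}$ and
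\[
g=(g_0,\dots,g_n)=\frac1{\sqrt{2\pi}}\int_\R\gamma(s)e^{-s^2/2}\,ds.
\]
Then $\sum_kg_kx^k/k!\equiv e^{x^2/2}\pmod{x^{n+1}}$, so $g$ is rational. Let $\sigma$ be the convex cone generated by the vectors $\gamma(s)$, $s\in\Q$. If a non-zero linear function $H$ is non-negative on $\sigma$, then $H(\gamma(s))$ is a non-zero polynomial which is non-negative on $\R$, and hence $H(g)>0$. By the separation theorem, $g$ is an interior point of $\sigma$. It is therefore interior to a simplex contained in $\sigma$, and so to the cone generated by finitely many vectors $\gamma(s)$, $s\in\Q$.

Let $q$ be a common denominator of these numbers $s$, and apply the diagonal matrix with entries $1,q,\dots,q^n$. We find that $g'=(q^kg_k)_k$ is interior to the cone generated by $\gamma(j)$, $j\in J$, for a finite set $J\subset\Z$. Enlarge $J$ so that $0,1\in J$. Being an interior point, $g'$ can be written as $\sum_{j\in J}c_j\gamma(j)$ with all $c_j>0$. This linear system is rational, so the $c_j$ can be chosen positive and rational. Its first equation is $\sum_j c_j=1$. Clearing the denominators in $\sum_jc_jz^j$ gives $f$.
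\end{proof}

For example, $z^{-1}+4+z$ has the same property for $n\leq5$, with $1/3$ in place of $q^2$.

\begin{pr}\label{pr:inv}
Let $\xi=\xi_1\oplus\dots\oplus\xi_l$ be a sum of complex line bundles over $X$. The stable inverse of $\xi$ is split iff $-p_1(\xi)\in\Sigma(X)$.
\end{pr}
\begin{proof}
If $\xi\oplus\bigoplus_j\alpha_j$ is stably trivial for some line bundles $\alpha_j$, then $-p_1(\xi)=\sum_jc_1(\alpha_j)^2$.

Conversely, let $\sum_ic_1(\xi_i)^2+\sum_jy_j^2=0$ with $y_j\in H^2(X;\Q)$. Choose a positive integer $d$ such that each $dy_j$ is the rational first Chern class of a line bundle. Take these line bundles together with $d^2$ copies of each $\xi_i$. This extends $\xi_1,\dots,\xi_l$ to a list $\xi_1,\dots,\xi_s$ with
\[
c_1(\xi_1)^2+\dots+c_1(\xi_s)^2=0\quad\text{in }H^4(X;\Q).
\]
Take $f$ from Lemma \ref{lm:gauss} with $2n\geq\dim X$. The bundle $\eta=f(\xi_1)\otimes\dots\otimes f(\xi_s)$ is a Whitney sum of line bundles. Since $f_0,f_1>0$, the bundles $\xi_1,\dots,\xi_l$ occur as different terms in its expansion. Moreover,
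\[
\ch\eta=f(1)^s\exp\Bigl(\frac{q^2}2\sum_{i=1}^sc_1(\xi_i)^2\Bigr)=f(1)^s.
\]
By Theorem \ref{thm:ch}, the sum of some positive number of copies of $\eta$ is stably trivial. Removing the summands $\xi_1,\dots,\xi_l$ from it leaves a sum of line bundles stably inverse to $\xi$.
\end{proof}

\subsection{Semidefinite forms}\label{ssec:forms}

A form is \emph{psd} if all its values are non-negative. We need the standard theorem of the alternative for quadratic forms.

\begin{lm}\label{lm:alt}
Let $T$ be a linear space of quadratic forms on a finite-dimensional real space $U$.

a) If $T$ contains no non-zero psd-form, then $U$ has a basis $y_1,\dots,y_k$ with $\sum_iQ(y_i)=0$ for all $Q\in T$.

b) If $T$ contains no positive definite form, then there are linearly independent $y_1,\dots,y_k\in U$, $k\geq1$, with $\sum_iQ(y_i)=0$ for all $Q\in T$.
\end{lm}
\begin{proof}
Identify forms with symmetric matrices, paired by the trace. By the separation theorem, a subspace which misses the open cone of positive definite matrices is orthogonal to a non-zero psd matrix. Applied to $T^\perp$, this shows that in case a) the space $T^\perp$ contains a positive definite matrix. Applied to $T$, it shows that in case b) the space $T^\perp$ contains a non-zero psd matrix. Write this matrix as $\sum_iy_iy_i^{\top}$ with linearly independent $y_i$.
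\end{proof}

\begin{pr}\label{pr:all}
The following conditions on $X$ are equivalent:

$(a)$ the stable inverse of every line bundle over $X$ is split;

$(b)$ no form $x\mapsto\la x^2,h\ra$ on $H^2(X;\R)$, where $h\in H_4(X;\R)$, is non-zero and psd;

$(c)$ $H^2(X;\R)$ has a basis whose squares add up to zero.

All complex vector bundles over $X$ are split iff these conditions hold and the group $K^0(X)$ is generated by line bundles.
\end{pr}
\begin{proof}
$(a)\Rightarrow(b)$. A non-zero psd-form is positive on some integral class $x$. For a form as in $(b)$ this contradicts the inclusion $-x^2\in\Sigma(X)$ given by Proposition \ref{pr:inv}.

$(b)\Rightarrow(c)$ is Lemma \ref{lm:alt} a).

$(c)\Rightarrow(a)$. The kernel of the multiplication map $S^2H^2(X;\R)\to H^4(X;\R)$ contains a positive definite tensor. This kernel is defined over $\Q$, so it contains a rational positive definite tensor $\rho$. Let $x\in H^2(X;\Q)$. For a large integer $N$ the tensor $N\rho-x^2$ is positive definite. Diagonalising it over $\Q$ and passing to $H^4(X;\Q)$, we get $-x^2\in\Sigma(X)$. Now apply Proposition \ref{pr:inv}.

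If $(a)$ holds, then every integral combination of line bundles equals a non-negative one up to a trivial summand. This gives one direction of the last claim, and the other is clear.
\end{proof}

The next fact is used in Sections \ref{sec:irr} and \ref{sec:concl}. All differential operators below are homogeneous with constant coefficients.

\begin{pr}\label{pr:psd}
Let $V\neq0$ be a psd-form of degree $d\geq2$ on $\R^m$, and let $L=\{y\in\R^m\mid\partial_yV=0\}$. There is an operator $D$ of order $d-2$ with rational coefficients such that the quadratic form $DV$ is positive definite on $\R^m/L\neq0$.
\end{pr}
\begin{proof}
The form $V$ and all its derivatives descend to $U=\R^m/L$. Let $T$ be the space of the quadratic forms $DV$ on $U$, and suppose that it contains no positive definite form. Take $y_1,\dots,y_k\in U$ from Lemma \ref{lm:alt} b) and put $\Delta=\sum_i\partial_{y_i}^2$. Then $D\Delta V=2\sum_i(DV)(y_i)=0$ for all $D$ of order $d-2$, and hence $\Delta V=0$.

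So $V$ is non-negative and harmonic on every affine subspace parallel to the span of $y_1,\dots,y_k$. By Liouville's theorem it is constant on each of them. Thus $\partial_{y_1}V=0$, contrary to $y_1\neq0$ in $U$. The set of operators $D$ for which $DV$ is positive definite on $U$ is therefore non-empty. It is open, so it contains a rational operator.
\end{proof}

\subsection{Proof of the main theorems}\label{ssec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{pr:inv} to a sum of line bundles representing the stable tangent bundle of $M$.
\end{proof}

\begin{rem}
The TTS hypothesis cannot be dropped. The almost complex sphere $S^6$ has $p_1=0$. It is not TNS, because $c_3\neq0$ and all line bundles over it are trivial.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
$(i)\Rightarrow(iii)$. Theorem \ref{thm:main} gives $\sum_ix_i^2+\sum_jy_j^2=0$ for some $y_j$, so $\sum_iQ_a(x_i)+\sum_jQ_a(y_j)=0$. If $Q_a$ is semidefinite, then every $x_i$ lies in its radical. Hence $Q_a=0$ and $a=0$.

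$(iii)\Rightarrow(iv)\Rightarrow(ii)$ follow from Proposition \ref{pr:all}, Poincar\'e duality and Subsection \ref{ssec:basic}. The implication $(ii)\Rightarrow(i)$ is trivial.

$(iv)\Leftrightarrow(v)$. For the metric with orthonormal basis $y_1,\dots,y_{m-n}$ one has
\[
\Delta V(x)=\frac1{(n-2)!}\bigl\la(y_1^2+\dots+y_{m-n}^2)\,x^{n-2},[M]\bigr\ra.
\]
This vanishes identically iff $\sum_iy_i^2=0$.

$(iv)\Leftrightarrow(vi)$. By Theorem \ref{thm:coh}, $H^2(M;\R)$ is the space of linear functions on $\ker\Lambda\subset\R^m$, with $x_i$ the $i$-th coordinate. Likewise, $H^4(M;\R)$ is the space of quadratic forms on $\ker\Lambda$ modulo the products $x_ix_j$ with $\{i,j\}\notin\K$. So $(iv)$ means that there is a real symmetric matrix $S=(s_{ij})$ such that
\begin{equation}\label{eq:S}
s_{ij}=0\ \text{ for }\{i,j\}\in\K,\qquad S\text{ is positive definite on }\ker\Lambda.
\end{equation}
Given vectors $\mu_i$ as in $(vi)$, put $s_{ij}=(\mu_i,\mu_j)-(\lambda_i,\lambda_j)$. Then $r^{\top}Sr=|\sum_ir_i\mu_i|^2$ for $r\in\ker\Lambda$, so \eqref{eq:S} holds. Conversely, let $S$ satisfy \eqref{eq:S}. The function $|\Lambda r|$ is bounded away from zero on the compact set $\{|r|=1,\ r^{\top}Sr\leq0\}$. Hence $\Lambda^{\top}\Lambda+\varepsilon S$ is positive definite for small $\varepsilon>0$. It is the Gram matrix of the required vectors.
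\end{proof}

\begin{rem}
In the language of rigidity theory, the matrix of $Q_a$ in the generators $x_i$ is a stress matrix of the framework $(\lambda_i)$. The equivalence of $(iii)$ and $(vi)$ is then a case of the known duality between psd stresses and matrix completions, cf.\ \cite{Al,LV}.
\end{rem}

\section{A quasitoric $6$-fold with an irrational obstruction}\label{sec:irr}

In this Section we construct a quasitoric manifold $N^6$ with a non-zero psd-form $Q_a$, but with no such form defined over $\Q$. Theorem \ref{thm:irr} follows by taking products.

\subsection{The construction}

Take the connected sum of two $3$-cubes at vertices. Let $F_1,F_2,F_3$ be the glued facets. For $i=1,2,3$, let $F_{i+3}$ and $F_{i+6}$ be opposite to $F_i$ in the first and in the second cube, respectively. Truncate the disjoint edges $F_1\cap F_2$ and $F_1\cap F_3$, and call the new facets $F_{10}$ and $F_{11}$. The pairs $\{i,j\}\notin\K$ for the resulting simple polytope are
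\begin{gather}
\{4,5,6\}\times\{7,8,9\},\qquad\{10\}\times\{3,4,5,7,8,11\},\qquad\{11\}\times\{2,4,6,7,9\},\label{eq:non1}\\
\{1,4\},\ \{2,5\},\ \{3,6\},\qquad\{1,7\},\ \{3,9\},\ \{2,8\},\qquad\{1,2\},\ \{1,3\}.\label{eq:non2}
\end{gather}
Put
\[
\Lambda=\left(\begin{array}{rrr|rrr|rrr|rr}
1&0&0&-1&-1&0&-1&0&-1&1&1\\
0&1&0&-2&-1&0&1&1&-1&1&0\\
0&0&1&3&1&1&-2&0&-1&0&1
\end{array}\right).
\]
All principal minors of the two middle blocks are $\pm1$. Also $\lambda_{10}=\lambda_1+\lambda_2$ and $\lambda_{11}=\lambda_1+\lambda_3$. Hence $\Lambda$ is a characteristic matrix. Let $N^6$ be the corresponding quasitoric manifold.

By the linear relations, $H^2(N;\Z)$ has a basis $u,v,t,u',v',t',e,e'$ in which $x_{10}=e$, $x_{11}=e'$ and
\begin{align*}
x_1&=u+u'-e-e', & x_4&=v, & x_7&=v',\\
x_2&=u+v-t'-e, & x_5&=u-v, & x_8&=t'+u'-2v',\\
x_3&=u'+v'-t-e', & x_6&=t-u-2v, & x_9&=u'-v'.
\end{align*}
Let $\phi=(1+\sqrt5)/2$, and define the real classes
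\[
w=t-v-\phi u,\qquad w'=t'-v'-\phi^{-1}u'.
\]

\begin{pr}\label{pr:Nnot}
$N^6$ is not a TNS-manifold.
\end{pr}
\begin{proof}
Give $\R^4$ the diagonal scalar product with weights $1,1,\phi,\phi$. Consider the linear map $H^2(N;\R)\to\R^4$ which sends $u,v,u',v'$ to the standard basis and $w,w',e,e'$ to zero. It kills $x_{10},x_{11}$, and
\begin{align*}
x_1&\mapsto(1,0,1,0), & x_4&\mapsto(0,1,0,0), & x_7&\mapsto(0,0,0,1),\\
x_2&\mapsto(1,1,-\phi^{-1},-1), & x_5&\mapsto(1,-1,0,0), & x_8&\mapsto(0,0,\phi,-1),\\
x_3&\mapsto(-\phi,-1,1,1), & x_6&\mapsto(\phi^{-1},-1,0,0), & x_9&\mapsto(0,0,1,-1).
\end{align*}
The images of $x_i$ and $x_j$ are orthogonal for every pair in \eqref{eq:non1} and \eqref{eq:non2}. By Theorem \ref{thm:coh}, the scalar product descends to a linear function on $H^4(N;\R)$. So the squared length of the image is a non-zero psd-form $Q_a$, and Theorem \ref{thm:crit} $(iii)$ fails.
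\end{proof}

\subsection{Admissibility of the integral forms}

\begin{lm}\label{lm:rel}
In $H^4(N;\R)$ one has
\begin{equation}\label{eq:rel}
w^2+\bigl(\phi\,w'^2+2\sqrt5\,w'e+\sqrt5\,\phi\,e^2\bigr)+\sqrt5\,e'^2=0.
\end{equation}
\end{lm}
\begin{proof}
The pairs \eqref{eq:non1} show that each of $u,v,t$ has zero product with each of $u',v',t'$, and that
\[
ee'=eu=ev=ev'=e(t'+u')=0,\qquad e'u'=e'v'=e'v=e'(t-u)=0.
\]
They also give $e'x_2=ex_3=0$. Using these relations, the eight pairs \eqref{eq:non2} give, in order,
\begin{gather*}
uv=0,\quad v^2=u^2,\quad t^2=t(2v+u),\qquad u'v'=0,\quad v'^2=u'^2,\quad t'^2=t'(2v'-u'),\\
u^2-t'u'=2eu'-e^2,\qquad u'^2-tu=-e'^2.
\end{gather*}
The first line yields $w^2=\sqrt5\,(\phi u^2-tu)$ and $w'^2=\sqrt5\,(\phi^{-1}u'^2-t'u')$. By the second line,
\[
w^2+\phi w'^2=\sqrt5\,\bigl(2\phi\,eu'-\phi e^2-e'^2\bigr).
\]
Finally, $w'e=-(1+\phi^{-1})eu'=-\phi\,eu'$.
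\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:irr}]
Let $M=N\times(\C P^1)^{n-3}$. Its stable normal bundle restricts to that of $N$, so $M$ is not TNS by Proposition \ref{pr:Nnot}.

Suppose that $Q_a$ is a semidefinite $2k$-form for some non-zero integral class $a$. Changing the sign of $a$ if necessary, we may assume that it is psd. A derivative of $Q_a$ by a rational operator has the form $Q_b$ with $b$ rational. So Proposition \ref{pr:psd} gives a non-zero psd quadratic form $Q_b$ with $b\in H^{2n-4}(M;\Q)$.

The bracket in \eqref{eq:rel} is a positive definite expression in $w',e$, because $\sqrt5\,\phi^2>5$. Multiplying \eqref{eq:rel} by $b$ and evaluating on $[M]$, we see that $w,w',e,e'$ lie in the radical of $Q_b$. The radical is a rational subspace and $\phi$ is irrational. Hence the radical contains $u$, $t-v$, $u'$ and $t'-v'$. It contains $v$ and $v'$, since $v^2=u^2$ and $v'^2=u'^2$. It also contains the generators coming from the factors $\C P^1$, whose squares vanish. These classes span $H^2(M;\R)$. So $Q_b=0$, a contradiction.
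\end{proof}

\begin{rem}
The step of \cite{So} which fails for $N^6$ is Corollary 2.29 there, on the existence of a rational supporting hyperplane. This step is not needed for the real variant of the criterion.
\end{rem}

\section{Toric TNS-manifolds}\label{sec:toric}

This Section contains the proof of Theorem \ref{thm:toric}. Subsection \ref{ssec:flag} gives an obstruction special to toric varieties, and Subsection \ref{ssec:blow} gives two sources of TNS-varieties. They are combined in Subsection \ref{ssec:pair}.

\subsection{The flag property}\label{ssec:flag}

\begin{lm}\label{lm:pos}
For a nonsingular complete toric TNS-variety there is a symmetric matrix $S$ with non-negative entries which satisfies \eqref{eq:S}.
\end{lm}
\begin{proof}
For $\C P^1$ take $s_{12}=1$. For $n\geq2$ take the vectors $\mu_i$ of Theorem \ref{thm:crit} $(vi)$, and put $s_{ij}=(\mu_i,\mu_j)-(\lambda_i,\lambda_j)$ as before. Let $\psi\colon\R^n\to\R^m$ be the continuous map which is linear on each cone of the fan and sends $\lambda_i$ to $\mu_i$. It is isometric on each cone. The fan is complete, so the segment from $\lambda_i$ to $\lambda_j$ is divided into finitely many pieces, each lying in a cone. Its image under $\psi$ is thus a broken line of the same length. Hence $|\mu_i-\mu_j|\leq|\lambda_i-\lambda_j|$. Since $|\mu_i|=|\lambda_i|$ for all $i$, this means that $s_{ij}\geq0$.
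\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:toric} a)]
Let $I$ be a set of vertices such that $\{i,j\}\in\K$ for all $i,j\in I$, and let $b\in\R^m$ be its indicator vector. The point $\Lambda b$ lies in a cone of the fan. So $\Lambda b=\Lambda c$ for a non-negative vector $c$ whose support belongs to $\K$. Take $S$ from Lemma \ref{lm:pos}. Then $b^{\top}Sb=c^{\top}Sc=0$, and
\[
(b-c)^{\top}S(b-c)=-2\,b^{\top}Sc\leq0.
\]
Since $b-c\in\ker\Lambda$, we conclude that $b=c$. Hence $I\in\K$.
\end{proof}

\subsection{Blow-ups and Weyl chambers}\label{ssec:blow}

The following fact is due to Solomadin \cite{So19}, \cite[Proposition 4.8]{So}. We derive it from our criterion.

\begin{pr}\label{pr:blow}
The blow-up $M'$ of a nonsingular complete toric TNS-variety $M$ along an orbit closure of complex codimension $2$ is a TNS-manifold.
\end{pr}
\begin{proof}
Let the centre be the intersection of the invariant divisors with classes $x_i,x_j$. One has $H^2(M';\R)=H^2(M;\R)\oplus\R e$, where $e$ is the exceptional class. The proper transforms of the two divisors are disjoint, so $(x_i-e)(x_j-e)=0$. Take a basis $(y_k)$ for $M$ as in Theorem \ref{thm:crit} $(iv)$. The tensor $c\sum_ky_k^2+(x_i-e)(x_j-e)$ is positive definite for large $c$, and it vanishes in $H^4(M';\R)$. So $M'$ satisfies $(iv)$.
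\end{proof}

\begin{ex}
The toric variety $M$ of the fan of Weyl chambers of any root system is TNS. Indeed, each $\lambda_i$ is conjugate under the Weyl group to exactly one fundamental coweight $\omega_k$. Let $z_k$ be the sum of the corresponding classes $x_i$. Distinct conjugate rays lie in no common chamber, so $\sum_kz_k^2=\sum_ix_i^2=p_1(M)$. For a rational invariant scalar product, Theorem \ref{thm:coh} gives
\[
\sum_{k,l}(\omega_k,\omega_l)z_kz_l=\sum_{i,j}(\lambda_i,\lambda_j)x_ix_j=0.
\]
A large multiple of the left-hand side minus $\sum_kz_k^2$ is a positive definite expression in the $z_k$. Hence $-p_1(M)\in\Sigma(M)$, and Theorem \ref{thm:main} applies.
\end{ex}

\subsection{Two toric $3$-folds over one flag polytope}\label{ssec:pair}

Let $A,B,C,D\in\Z^3$, with $A+B+C+D=0$, generate the rays of the fan of $\C P^3$. A prime denotes the image under the lattice involution $A\leftrightarrow B$, $C\leftrightarrow D$. Perform the following star subdivisions, each at the sum of the generators of the cone:
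\begin{enumerate}
\item subdivide $BCD$ at $E_0=-A$;
\item subdivide $BCE_0$ at $H=B+C+E_0$;
\item for $j=1,\dots,5$, subdivide $CE_{j-1}$ at $E_j=jC-A$;
\item repeat steps 1--3 symmetrically inside the cone $ACD$, creating $H'$ and $E'_j=jD-B$ for $j=0,\dots,5$;
\item subdivide $CD$ at $G=C+D$.
\end{enumerate}
These are blow-ups of fixed points and invariant curves. So we obtain a nonsingular projective toric $3$-fold $X$. Its fan has $19$ rays and $34$ maximal cones, namely
\begin{equation}\label{eq:cones}
\begin{gathered}
ABC,\quad BCH,\quad BHE_0,\quad BDE_0,\quad CHE_5,\quad CGE_5,\quad DGE_5,\\
DE_{j-1}E_j,\quad HE_{j-1}E_j\qquad(j=1,\dots,5),
\end{gathered}
\end{equation}
and their images under the involution.

The next proof is a stress argument of the kind introduced for tensegrities by Connelly \cite{Co}.

\begin{pr}\label{pr:X}
$X$ is not a TNS-manifold.
\end{pr}
\begin{proof}
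The vectors $A,B,C,D,E_5,E_5'$, in this order, satisfy two linear relations with coefficients
\[
r_1=(4,4,10,10,-1,-1)^{\top},\qquad r_2=(2,-2,-10,10,2,-2)^{\top}.
\]
One has
\[
\Omega:=r_1r_1^{\top}+r_2r_2^{\top}=
\begin{pmatrix}
20&12&20&60&0&-8\\
12&20&60&20&-8&0\\
20&60&200&0&-30&10\\
60&20&0&200&10&-30\\
0&-8&-30&10&5&-3\\
-8&0&10&-30&-3&5
\end{pmatrix}.
\]
The positive off-diagonal entries correspond to $AB$, $AC$, $AD$, $BC$, $BD$, $DE_5$ and $CE_5'$. By \eqref{eq:cones}, all of these are cones of the fan. Extend $r_1,r_2$ by zeros to vectors of $\ker\Lambda$. If $X$ were TNS, the matrix $S$ of Lemma \ref{lm:pos} would give
\[
0<r_1^{\top}Sr_1+r_2^{\top}Sr_2=\sum_{i,j}s_{ij}\Omega_{ij}\leq0.\qedhere
\]
\end{proof}

\begin{pr}\label{pr:Y}
There is a nonsingular projective toric TNS $3$-fold $Y$ with the same complex $\K$ as $X$.
\end{pr}
\begin{proof}
The complex of $(\C P^1)^3$ is the boundary of an octahedron. Label its pairs of opposite vertices $\{A,E_5\}$, $\{B,E_5'\}$ and $\{C,D\}$. Here the letters are only labels. Subdivide in turn the edge $E_5E_5'$ by $G$, the edge $BE_5$ by $H$, the edge $DH$ by $E_0$, and the edge $E_{j-1}E_5$ by $E_j$ for $j=1,\dots,4$. Then perform the six subdivisions symmetric to the last six. The resulting triangles are exactly \eqref{eq:cones} and their images.

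Realise these $13$ edge subdivisions by successive blow-ups of $(\C P^1)^3$ along invariant curves, and call the result $Y$. The variety $(\C P^1)^3$ has $p_1=0$, so it is TNS. By Proposition \ref{pr:blow}, so is $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:toric} b)]
The varieties $X\times(\C P^1)^{n-3}$ and $Y\times(\C P^1)^{n-3}$ have combinatorially equivalent moment polytopes. The second is a product of TNS-manifolds, so it is TNS. By part a), the polytopes are flag. The first is not TNS by Proposition \ref{pr:X}, since its stable normal bundle restricts to that of $X$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

The paper \cite{So} ends with two questions about arbitrary real forms. Its Conjecture 6.8 states that a non-zero psd-form $V$ of degree $d\geq3$ has a non-zero psd derivative $DV$ with $0<\deg D<d$. Proposition \ref{pr:psd} proves this with $\deg D=d-2$. If $V$ cannot be written in fewer variables, then $DV$ can even be taken positive definite.

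The Problem preceding that conjecture asks for an explicit description of the forms satisfying condition $(i)$ below. They are exactly the harmonic forms, up to a linear change of variables.

\begin{thm}
For a real form $V$ of degree $d\geq2$ on $\R^m$ the following conditions are equivalent:

$(i)$ every non-zero derivative $DV$ with $0\leq\deg D<d$ takes values of both signs;

$(ii)$ every non-zero derivative $DV$ with $\deg D=d-2$ takes values of both signs;

$(iii)$ $V$ is harmonic for some Euclidean metric on $\R^m$.
\end{thm}
\begin{proof}
$(i)\Rightarrow(ii)$ is trivial.

$(ii)\Rightarrow(iii)$. Apply Lemma \ref{lm:alt} a) to the space of quadratic derivatives of $V$, and declare the resulting basis orthonormal. Then $D\Delta V=0$ for all $D$ of order $d-2$, so $\Delta V=0$.

$(iii)\Rightarrow(i)$. The form $DV$ is harmonic and vanishes at the origin. So its mean over the unit sphere is zero.
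\end{proof}

Theorems \ref{thm:irr} and \ref{thm:toric} raise two further questions, which we do not answer here.

\begin{prob}
Do integral classes $a$ suffice in Theorem \ref{thm:crit} $(iii)$ for nonsingular projective toric varieties? Is every flag Delzant polytope combinatorially equivalent to the moment polytope of some toric TNS-manifold?
\end{prob}

\end{document}
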